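\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hn}{\mathfrak{H}_n}
\newcommand{\Pn}{\mathfrak{P}_n}
\newcommand{\Dn}{\mathfrak{D}_n}
\newcommand{\Tn}{\mathfrak{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}
\title{On the convergence of the Georgiou--Pavon algorithm for quantum Schr\"odinger bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fixed-point algorithm of Georgiou and Pavon, which rescales a quantum channel by positive definite factors so that it steers one given density matrix to another. Its convergence, and the uniqueness of the resulting bridge, were established for maximally mixed marginals and left open in general. We answer both questions in the negative. The linearized iteration is built from completely positive maps and from two commutator terms. When these terms vanish its spectrum is real and stable, but in general it is not. We deduce that the bridge is unique for every prior if and only if both marginals are maximally mixed. In every dimension we construct data for which the bridge is unique and the algorithm approaches a cycle of period two from every initial condition outside one hyperplane. We also give an explicit sufficient condition for global convergence.
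\end{abstract}

\section{Introduction}

Schr\"odinger's problem of finding the most likely evolution between two observed distributions \cite{Sch} has grown into a common framework for matrix scaling, entropic optimal transport and the steering of stochastic systems; see \cite{CGP} for a survey. Its success rests on two facts. The solution, called the {\em bridge}, is unique and is obtained by multiplying the prior by two potentials. Moreover, the potentials are computed by the alternating iteration of Fortet and Sinkhorn, which for a positive prior is a contraction in Hilbert's projective metric \cite{FL}.

Building on \cite{PT}, Georgiou and Pavon \cite{GP} carried this program over to quantum systems. The prior becomes a quantum channel, the marginals become density matrices, and the potentials become positive definite matrices, which act through their square roots. For maximally mixed marginals they proved that the natural iteration is again a contraction; in this case it is the operator scaling iteration of \cite{Gur}. For other marginals they conjectured that a bridge exists, reported convergence in extensive simulations, and left its proof open. Friedland \cite{Fri} obtained existence for positive definite marginals from Brouwer's theorem, and uniqueness for certain pairs of marginals. Franks \cite{Fra} gave a convergent algorithm for operator scaling with prescribed marginals. His scaling factors are triangular rather than Hermitian, so both the iteration and the problem it solves are different. The Hermitian problem and its iterative solution have recently been taken up again in \cite{AS}.

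Two questions have thus remained open, to the best of our knowledge: does the algorithm of \cite{GP} always converge, and is its fixed point always unique? We settle both.
\begin{enumerate}
\item The bridge is unique for every prior {\em if and only if} both marginals are maximally mixed (Theorem \ref{th:unique}). Hence the theorem of \cite{GP} extends to no other pair of positive definite marginals.
\item In every dimension $n\ge2$ there is an open set of data for which the bridge is unique and the algorithm, started at the identity, does not converge (Theorem \ref{th:cycle}). For suitable data there are periodic orbits of every period (Theorem \ref{th:chaos}).
\item The algorithm does converge if the final marginal is close to the one predicted by the prior (Theorem \ref{th:local}), or if the prior mixes strongly enough compared with the condition numbers of the marginals (Theorem \ref{th:global}).
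\end{enumerate}

Our method comes from the work of Ferrante, Ramponi and Ticozzi \cite{FRT} on a matrix iteration for spectral estimation. They differentiate the matrix square root through a Lyapunov equation, recognize a completely positive map in the linearized iteration, and locate its spectrum by means of a weighted inner product and a contraction property. In their problem the derivative of the square root cancels at an equilibrium. In ours it leaves a commutator, and the counterexamples are obtained by making this term work against the contraction.

Section \ref{sec:prob} states the problem and the algorithm. Section \ref{sec:lin} contains the linearization and the two convergence results. Uniqueness is treated in Section \ref{sec:uni} and non-convergence in Section \ref{sec:non}. Section \ref{sec:con} lists what remains open, and two auxiliary facts are proved in the Appendix.

{\em Notation.} Throughout, $n\geq 2$. The symbols $\Hn$, $\Pn$ and $\Dn$ stand for the $n\times n$ Hermitian, positive definite and density matrices (positive semidefinite with unit trace). On $\Hn$ we use the inner product $\langle X,Y\rangle=\tr(XY)$ and the Frobenius norm $\|\cdot\|_F$; the adjoint of a linear map is marked by $\dagger$. We write $[X,Y]=XY-YX$, $\osc X=\lambda_{\max}(X)-\lambda_{\min}(X)$ and, for $X>0$, $\kappa(X)=\lambda_{\max}(X)/\lambda_{\min}(X)$. The relation $X\propto Y$ means that $X$ is a positive multiple of $Y$.

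\section{Problem formulation and background material}\label{sec:prob}

A {\em channel} is a completely positive map $\E$ on $\mathbb{C}^{n\times n}$ with $\E(I)=I$. It acts on observables, while the trace-preserving map $\E^\dagger$ acts on states. A {\em prior} is a channel that is {\em positivity improving}: $\langle Y,\E(X)\rangle>0$ for all nonzero $X,Y\ge0$. The {\em marginals} $\rho_0,\rho_T$ are positive definite density matrices. The maximally mixed state is $I/n$.

\begin{problem}[Quantum Schr\"odinger system \cite{GP}]\label{pb}
Given a prior $\E$ and marginals $\rho_0,\rho_T$, find $\chi_0,\chi_T\in\Pn$ such that
\begin{equation}\label{sys}
\E(\chi_T^2)=\chi_0^2,\qquad \chi_T\,\E^\dagger(\chi_0^{-1}\rho_0\chi_0^{-1})\,\chi_T=\rho_T .
\end{equation}
\end{problem}

The {\em bridge} associated with a solution is the positivity improving map
\begin{equation}\label{bridge}
\F(X):=\chi_0^{-1}\E(\chi_TX\chi_T)\chi_0^{-1}.
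\end{equation}
Equations (\ref{sys}) say that $\F(I)=I$ and $\F^\dagger(\rho_0)=\rho_T$.

\begin{rem}
Multiplying $\chi_0$ and $\chi_T$ by the same positive number changes neither (\ref{sys}) nor (\ref{bridge}), and we identify solutions related in this way. After this identification, different solutions give different bridges (Lemma \ref{lem:distinct}).
\end{rem}

\subsection{Iterative algorithm}

For $\rho\in\Pn$ define
$$D_\rho(\Lambda):=\Lambda^{-1/2}\rho\,\Lambda^{-1/2},\qquad \Lambda\in\Pn .$$
For $\Sigma\in\Pn$, the equation $\chi\Sigma\chi=\rho$ has exactly one positive definite solution, namely
$$\chi=\Sigma^{-1/2}(\Sigma^{1/2}\rho\,\Sigma^{1/2})^{1/2}\Sigma^{-1/2}.$$
So $D_\rho$ is a diffeomorphism of $\Pn$, homogeneous of degree $-1$, with $D_\rho^{-1}(\Sigma)=\chi^2$. The algorithm of \cite{GP} applies four maps cyclically:
\begin{equation}\label{alg}
\Lambda_{k+1}=\Theta(\Lambda_k),\qquad \Theta:=D_{\rho_T}^{-1}\circ\E^\dagger\circ D_{\rho_0}\circ\E .
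\end{equation}
The point of the cycle at which the iterates are recorded is immaterial. The map $\Theta$ is smooth near every nonzero $\Lambda\ge0$ and is homogeneous of degree $1$. We put $\bar\Theta:=\Theta/\tr\Theta$ and $\bar\Lambda_k:=\Lambda_k/\tr\Lambda_k$, and we say that the algorithm {\em converges} if $\{\bar\Lambda_k\}$ does.

The next statement is the Brouwer argument of \cite{Fri}, in the form needed here.

\begin{prop}\label{prop:fix}
The map $\bar\Theta$ sends $\Dn$ into its relative interior and has a fixed point. Its fixed points are fixed points of $\Theta$, and they correspond one-to-one to the solutions of Problem \ref{pb} through $\Lambda\propto\chi_T^2$.
\end{prop}
\begin{IEEEproof}
The values of $\Theta$ are positive definite, so Brouwer's theorem gives the first sentence. Suppose that $\Theta(\Lambda)=c\Lambda$, and let $\Sigma=\E^\dagger(D_{\rho_0}(\E(\Lambda)))$. Then $\langle\Lambda,\Sigma\rangle=\tr\rho_0=1$ and $\langle\Theta(\Lambda),\Sigma\rangle=\tr\rho_T=1$, so that $c=1$. Finally, $\Theta(\Lambda)=\Lambda$ is the same as (\ref{sys}) with $\chi_T=\Lambda^{1/2}$ and $\chi_0=\E(\Lambda)^{1/2}$.
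\end{IEEEproof}

\subsection{Hilbert's metric}

The function $d(X,Y):=\log\kappa(X^{-1/2}YX^{-1/2})$ is a complete metric on the rays of $\Pn$. We use two known facts.

First, $d$ is the length metric obtained by giving the tangent vector $GHG^*$ at the point $GG^*$ the length $\osc H$ \cite{Nus}.

Second, a positivity improving linear map $\mathcal L$ is Lipschitz for $d$ with constant $k(\mathcal L):=\tanh(\Delta/4)<1$, where $\Delta<\infty$ is the diameter of $\mathcal L(\Pn)$ \cite{Bir}.

\section{Linearization and convergence}\label{sec:lin}

\subsection{Linearization}

\subsubsection{Derivative of the matrix square root}
Let $\Lambda=\chi^2$ with $\chi>0$, and write a variation of $\Lambda$ as $\chi H\chi$ with $H\in\Hn$. As in \cite{FRT}, the corresponding variation $\delta\chi$ solves the Lyapunov equation $\delta\chi\,\chi+\chi\,\delta\chi=\chi H\chi$. Equivalently, $K:=\delta\chi\,\chi^{-1}$ is the unique matrix such that
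\begin{equation}\label{K}
K+K^*=H,\qquad K\chi\in\Hn .
\end{equation}
In a basis where $\chi=\diag(c_i)$, this gives
\begin{equation}\label{S}
K=\tfrac12\big(H+S_\chi(H)\big),\qquad S_\chi(H)_{ij}:=\frac{c_i-c_j}{c_i+c_j}\,H_{ij}.
\end{equation}
The matrix $S=S_\chi(H)$ is skew-Hermitian, satisfies $\|S\|_F\le\|H\|_F$, and solves $S\chi+\chi S=[\chi,H]$. In particular, it vanishes when $H$ commutes with $\chi$.

Since the variation of $\chi^{-1}$ is $-\chi^{-1}K$, the variation of $D_\rho(\Lambda)=\chi^{-1}\rho\chi^{-1}$ is $-\chi^{-1}\Omega_{\chi,\rho}(H)\chi^{-1}$, where
\begin{equation}\label{Om}
\Omega_{\chi,\rho}(H):=K\rho+\rho K^*=\tfrac12(H\rho+\rho H)+\tfrac12[S_\chi(H),\rho].
\end{equation}
This operator is invertible, because $D_\rho$ is a diffeomorphism. It satisfies
\begin{equation}\label{Omprop}
\Omega_{\chi,\rho}(I)=\rho,\qquad \tr\Omega_{\chi,\rho}(H)=\langle\rho,H\rangle .
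\end{equation}

\subsubsection{Derivative of $\Theta$}
Let $(\chi_0,\chi_T)$ be a solution with bridge $\F$, and put $\Omega_0:=\Omega_{\chi_0,\rho_0}$ and $\Omega_T:=\Omega_{\chi_T,\rho_T}$. We follow a variation of $\Lambda=\chi_T^2$ through the first three maps in (\ref{alg}):
$$
\chi_TH\chi_T\ \mapsto\ \chi_0\F(H)\chi_0\ \mapsto\ -\chi_0^{-1}\,\Omega_0\F(H)\,\chi_0^{-1}\ \mapsto\ -\chi_T^{-1}\,\F^\dagger\Omega_0\F(H)\,\chi_T^{-1}.
$$
The fourth map sends the last matrix to $\chi_T\M(H)\chi_T$, where
\begin{equation}\label{M}
\M:=\Omega_T^{-1}\,\F^\dagger\,\Omega_0\,\F .
\end{equation}

\subsection{Properties and spectrum of $\M$}

By (\ref{Omprop}), together with $\F(I)=I$ and $\F^\dagger(\rho_0)=\rho_T$, we have $\M(I)=I$ and $\langle\rho_T,\M(H)\rangle=\langle\rho_T,H\rangle$. The direction $I$ is tangent to the ray of equilibria through $\chi_T^2$, and the complementary subspace
$$\Tn:=\{H\in\Hn:\ \langle\rho_T,H\rangle=0\}$$
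is invariant. Let $\M_\perp$ be the restriction of $\M$ to $\Tn$. Passing from $\Theta$ to $\bar\Theta$ factors out the ray, so the Jacobian of $\bar\Theta$ at the fixed point is similar to $\M_\perp$.

If the commutator in (\ref{Om}) is absent, the picture is the one found in \cite{FRT}.

\begin{prop}\label{prop:real}
Suppose that, for each $i\in\{0,T\}$, either $\chi_i$ or $\rho_i$ is a multiple of $I$. Then the eigenvalues of $\M_\perp$ are real and lie in $[0,1)$.
\end{prop}
\begin{IEEEproof}
Here $\Omega_i(H)=\frac12(H\rho_i+\rho_iH)$ is self-adjoint and positive definite. Hence $\M$ is self-adjoint for the inner product $\langle\cdot,\Omega_T\,\cdot\rangle$. If $\M(H)=\mu H$ with $0\ne H\in\Tn$, then
$$
\mu=\frac{\tr(\rho_0\F(H)^2)}{\tr(\rho_TH^2)}=\frac{\tr(\rho_0\F(H)^2)}{\tr(\rho_0\F(H^2))}\ge0 .
$$
By Kadison's inequality \cite[Ch.~2]{Bha}, $W:=\F(H^2)-\F(H)^2\ge0$. Let $x$ be a unit eigenvector of $\F(H)$ with eigenvalue $\lambda$. Since $H$ is not a multiple of $I$, we have $x^*Wx=x^*\F((H-\lambda I)^2)x>0$. Thus $\tr(\rho_0W)>0$, and $\mu<1$.
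\end{IEEEproof}

\subsection{Two convergence results}

\begin{theo}\label{th:local}
Fix a prior $\E$ and a marginal $\rho_0$. If $\rho_T$ is close enough to $\E^\dagger(\rho_0)$, then the algorithm started at $\Lambda_0=I$ converges geometrically to a solution.
\end{theo}
\begin{IEEEproof}
For $\rho_T=\E^\dagger(\rho_0)$ the pair $\chi_0=\chi_T=I$ is a solution, and Proposition \ref{prop:real} applies to it. So, in a suitable norm, the Jacobian of $\bar\Theta$ has norm less than $1$ on a small closed ball centered at $I/n$, and this ball is mapped into its interior. Both properties survive a small change of $\rho_T$. The contraction principle completes the proof.
\end{IEEEproof}

To obtain a global result we bound the commutator term. Put
$$\ell(\rho):=1+\sqrt{n/2}\,\big(\sqrt{\kappa(\rho)}-1\big).$$

\begin{lem}\label{lem:lip}
Both $D_\rho$ and $D_\rho^{-1}$ are Lipschitz for $d$ with constant $\ell(\rho)$.
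\end{lem}
\begin{IEEEproof}
Let $G=\chi^{-1}\rho^{1/2}$, so that $D_\rho(\chi^2)=GG^*$. The variation $\chi H\chi$ is mapped to $-GYG^*$, where
$$Y=B+B^*,\qquad B:=\rho^{-1/2}K\rho^{1/2}.$$
We have to compare $\osc Y$ with $\osc H$. In a basis where $\rho=\diag(q_i)$,
$$
Y_{ij}=\frac{q_i+q_j}{2\sqrt{q_iq_j}}\,H_{ij}+\frac{q_j-q_i}{2\sqrt{q_iq_j}}\,S_\chi(H)_{ij}.
$$
With $\kappa=\kappa(\rho)$, the first coefficient lies between $1$ and $(\kappa^{1/2}+\kappa^{-1/2})/2$, and the second has modulus at most $(\kappa^{1/2}-\kappa^{-1/2})/2$. Therefore $\|Y-H\|_F\le(\sqrt\kappa-1)\|H\|_F$.

Adding a multiple of $I$ to $H$ adds the same multiple to $Y$, so we may assume that $\|H\|_F\le\frac12\sqrt n\,\osc H$. Since $\osc Z\le\sqrt2\,\|Z\|_F$ for all $Z\in\Hn$, we obtain $\osc Y\le\ell(\rho)\osc H$.

For the inverse, let $\tilde\chi=\rho^{-1/2}\chi\rho^{-1/2}$. Then $B\tilde\chi=\rho^{-1/2}K\chi\rho^{-1/2}$ is Hermitian, so (\ref{K}) and (\ref{S}) give $B=\frac12(Y+S_{\tilde\chi}(Y))$. Moreover, $H$ is the sum of $\rho^{1/2}B\rho^{-1/2}$ and its adjoint. The same estimate, with $\rho^{-1}$ in place of $\rho$, yields $\osc H\le\ell(\rho)\osc Y$.
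\end{IEEEproof}

Lemma \ref{lem:lip}, Birkhoff's bound and the contraction principle now give the following result.

\begin{theo}\label{th:global}
If $\gamma:=k(\E)\,k(\E^\dagger)\,\ell(\rho_0)\,\ell(\rho_T)<1$, then Problem \ref{pb} has exactly one solution. The algorithm converges to it from every initial condition, and the distance $d$ to the limit shrinks at least by the factor $\gamma$ at each step.
\end{theo}

Since $\ell(I/n)=1$, this contains the theorem of \cite{GP} on maximally mixed marginals.

\section{Proof of non-uniqueness}\label{sec:uni}

We now use the commutator term to push an eigenvalue of $\M_\perp$ beyond $1$.

\subsection{Construction of a prior from its bridge}

Let $\F$ be any channel with $\F^\dagger(\rho_0)=\rho_T$, let $\chi_T\in\Pn$ be arbitrary, and set
\begin{equation}\label{chi0}
\chi_0:=\F(\chi_T^{-2})^{-1/2}.
\end{equation}
Formula (\ref{M}) then defines operators $\M$ and $\M_\perp$, which depend continuously on $\F$.

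\begin{lem}\label{lem:index}
If $\det(I-\M_\perp)<0$, then there is a prior for which Problem \ref{pb}, with marginals $\rho_0$ and $\rho_T$, has at least two solutions. The same holds for all priors close to it.
\end{lem}
\begin{IEEEproof}
Replace $\F(X)$ by $(1-\eta)\F(X)+\eta\langle\rho_T,X\rangle I$. For small $\eta>0$ the hypotheses are preserved, and $\F$ becomes positivity improving. Define
$$\E(X):=\chi_0\,\F(\chi_T^{-1}X\chi_T^{-1})\,\chi_0 .$$
By (\ref{chi0}) we have $\E(I)=I$, so $\E$ is a prior. The pair $(\chi_0,\chi_T)$ solves (\ref{sys}), and its bridge is $\F$.

Since $\bar\Theta$ maps $\Dn$ into its interior, it is homotopic to a constant map through maps without fixed points on the boundary. So ${\rm id}-\bar\Theta$ has Brouwer degree $1$ on the interior of $\Dn$. At the fixed point just constructed, the local degree is the sign of $\det(I-\M_\perp)$, which is $-1$. By additivity of the degree there is another fixed point. A nondegenerate fixed point persists, with the same local degree, under small changes of $\E$.
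\end{IEEEproof}

In both constructions below, $e$ is the sum of the vectors of an orthonormal eigenbasis of $\rho_0$, divided by $\sqrt n$, and $P:=ee^*$. Thus $\langle\rho_0,P\rangle=1/n$.

\subsection{The final marginal is not maximally mixed}\label{sub:A}

Choose a basis in which $\rho_T=\diag(q_i)$. Let $v:=(\sqrt{q_1},\dots,\sqrt{q_n})^{\top}$, and put
$$\tau:=vv^*,\qquad \tau':=\frac{n\rho_T-\tau}{n-1}.$$
Both are density matrices, because $v^*\rho_T^{-1}v=n$. The channel
$$\F(X):=\langle\tau,X\rangle P+\langle\tau',X\rangle(I-P)$$
satisfies $\F^\dagger(\rho_0)=\frac1n\tau+\frac{n-1}n\tau'=\rho_T$.

Let $H\in\Tn$ and $h:=\langle\tau,H\rangle$. Then $\F(H)=hP-\frac{h}{n-1}(I-P)$. This matrix commutes with $\chi_0$, which is a combination of $P$ and $I$, so $\Omega_0$ contributes no commutator. Consequently
$$\F^\dagger\Omega_0\F(H)=\frac hn(\tau-\tau')=\frac{h}{n-1}(\tau-\rho_T),$$
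that is,
\begin{equation}\label{rank1}
\M_\perp(H)=\frac{\langle\tau,H\rangle}{n-1}\big(\Omega_T^{-1}(\tau)-I\big).
\end{equation}
This operator has rank at most one, and its trace is $\mu=(\langle\tau,\Omega_T^{-1}(\tau)\rangle-1)/(n-1)$.

We choose $\chi_T:=\rho_T^2$. By (\ref{S}) and (\ref{Om}),
$$\Omega_T(H)_{ij}=\frac{q_iq_j(q_i+q_j)}{q_i^2+q_j^2}\,H_{ij}.$$
Hence
$$
\langle\tau,\Omega_T^{-1}(\tau)\rangle=\sum_{i,j}\frac{q_i^2+q_j^2}{q_i+q_j}
=\sum_{i,j}\left[\frac{q_i+q_j}2+\frac{(q_i-q_j)^2}{2(q_i+q_j)}\right],
$$
and so
$$\mu=1+\frac1{n-1}\sum_{i<j}\frac{(q_i-q_j)^2}{q_i+q_j}.$$
If $\rho_T\neq I/n$, then $\det(I-\M_\perp)=1-\mu<0$, whatever $\rho_0$ is.

\subsection{Only the initial marginal is not maximally mixed}\label{sub:B}

Now let $\rho_T=I/n$ and $\rho_0\ne I/n$. Then $\Tn$ consists of the traceless matrices, and $\M=n\,\F^\dagger\Omega_0\F$. The difficulty is that $\chi_0$, which controls the remaining commutator, is tied to $\F$ by (\ref{chi0}). We perturb a channel for which $1$ is a simple eigenvalue of $\M_\perp$.

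The vector $w:=\rho_0e-e/n$ is nonzero and orthogonal to $e$. Put $z:=w-n|w|^2e$, so that $z^*\rho_0e=0$, and fix a unit vector $y$ orthogonal to $e$. For small real $s$ define
$$
V_s:=\frac{P+s\,yz^*}{\sqrt{1+s^2|z|^2}},\qquad Q_s:=I-V_s^*V_s,\qquad N_s:=\frac In-V_s\rho_0V_s^* .
$$
The mixed terms in both products vanish:
$$
V_s^*V_s=\frac{P+s^2zz^*}{1+s^2|z|^2},\qquad V_s\rho_0V_s^*=\frac{P/n+s^2(z^*\rho_0z)\,yy^*}{1+s^2|z|^2}.
$$
Hence $Q_s\ge0$ and $N_s\ge0$ for small $s$, and $\tr N_s=\langle\rho_0,Q_s\rangle>0$. It follows that
$$\F_s(X):=V_s^*XV_s+\frac{\langle N_s,X\rangle}{\tr N_s}\,Q_s$$
is a channel with $\F_s^\dagger(\rho_0)=I/n$. Since $Q_s$ and $N_s$ have no first-order terms,
\begin{equation}\label{Fs}
\F_s(X)=\F_0(X)+s\big[(e^*Xy)\,ez^*+(y^*Xe)\,ze^*\big]+O(s^2),
\end{equation}
where $\F_0(X)=\langle P,X\rangle P+\frac1{n-1}\langle I-P,X\rangle(I-P)$.

We choose $\chi_T^{-2}:=I+\frac12(ye^*+ey^*)$. With $Z:=ez^*+ze^*$, equations (\ref{chi0}) and (\ref{Fs}) give
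$$\chi_0^{-2}=I+\tfrac s2Z+O(s^2),\qquad \chi_0=I-\tfrac s4Z+O(s^2).$$

Let $H_*:=P-I/n$, so that $\|H_*\|_F^2=(n-1)/n$. For $s=0$, the computation leading to (\ref{rank1}) applies with $\tau=P$. It shows that $\M_\perp$ is the orthogonal projection of $\Tn$ onto the span of $H_*$. As $\M_\perp$ is smooth in $s$, it has one simple real eigenvalue
$$\mu(s)=\frac{\langle H_*,\M(H_*)\rangle}{\|H_*\|_F^2}+O(s^2),$$
and all its other eigenvalues tend to zero with $s$.

By (\ref{Fs}), $\F_s(H_*)=H_*+O(s^2)$. Therefore
$$
\langle H_*,\M(H_*)\rangle=n\tr(\rho_0H_*^2)+\frac n2\tr\big(\rho_0[P,S_{\chi_0}(H_*)]\big)+O(s^2).
$$
The first term equals $(n-1)/n$. For the second, the equation $S\chi_0+\chi_0S=[\chi_0,H_*]$ gives
$$S_{\chi_0}(H_*)=-\tfrac s8[Z,P]+O(s^2)=-\tfrac s8(we^*-ew^*)+O(s^2).$$
So $[P,S_{\chi_0}(H_*)]=\frac s8(we^*+ew^*)+O(s^2)$. Since $w^*\rho_0e=|w|^2$, we arrive at
$$\mu(s)=1+\frac{n^2|w|^2}{8(n-1)}\,s+O(s^2).$$
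Thus $\det(I-\M_\perp)<0$ for small $s>0$.

\subsection{Characterization of the marginals}

\begin{theo}\label{th:unique}
For positive definite marginals $\rho_0,\rho_T\in\Dn$, the following are equivalent:
\begin{enumerate}
\item $\rho_0=\rho_T=I/n$;
\item for every prior, $\bar\Theta$ has a fixed point that attracts all orbits;
\item for every prior, there is exactly one bridge.
\end{enumerate}
If these conditions fail, there is a nonempty open set of priors that have at least two bridges each.
\end{theo}
\begin{IEEEproof}
Condition 1) implies 2) by Theorem \ref{th:global}, and 2) implies 3) by Proposition \ref{prop:fix}. If 1) fails, then one of Sections \ref{sub:A} and \ref{sub:B} provides the hypothesis of Lemma \ref{lem:index}. The resulting solutions have different bridges by Lemma \ref{lem:distinct}.
\end{IEEEproof}

\section{Proof of non-convergence}\label{sec:non}

Theorem \ref{th:unique} leaves open the possibility that every orbit converges to {\em some} solution. We exclude this by making an eigenvalue of $\M_\perp$ smaller than $-1$, in a family where the whole dynamics can be computed.

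\subsection{Reduction to a scalar map}

Let $P$ be an orthogonal projection of rank one, and let $\tau_1\neq\tau_2$ be positive definite density matrices. Consider the prior
\begin{equation}\label{binary}
\E(X)=\langle\tau_1,X\rangle P+\langle\tau_2,X\rangle(I-P),
\end{equation}
and put $p_1:=\langle\rho_0,P\rangle$ and $p_2:=1-p_1$. Since $\E(\Lambda)$ is a combination of $P$ and $I-P$,
\begin{equation}\label{half}
\E^\dagger(D_{\rho_0}(\E(\Lambda)))=\frac{p_1\tau_1}{\langle\tau_1,\Lambda\rangle}+\frac{p_2\tau_2}{\langle\tau_2,\Lambda\rangle}\ \propto\ \omega\tau_1+(1-\omega)\tau_2 .
\end{equation}
This defines a number $\omega=\omega(\Lambda)\in(0,1)$. It is a strictly monotone function of the ratio $\langle\tau_1,\Lambda\rangle/\langle\tau_2,\Lambda\rangle$, so its level sets are cut out by hyperplanes.

For $\omega\in[0,1]$, let $\Gamma(\omega)$ be $D_{\rho_T}^{-1}(\omega\tau_1+(1-\omega)\tau_2)$ normalized to unit trace. The curve $\Gamma$ is smooth and injective, and $\bar\Theta(\Lambda)=\Gamma(\omega(\Lambda))$. Hence the algorithm is governed by the scalar map
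$$g(\omega):=\omega(\Gamma(\omega)).$$
The periodic points of $g$ and of $\bar\Theta$ correspond to each other, with the same least periods. At a fixed point, the Jacobian of $\bar\Theta$ has rank at most one and trace $g'$.

\subsection{A family of qubit examples}

Let $n=2$. Fix $k_1,k_2,k_3>0$ and, for small $\eps>0$, put $u:=(2\eps,1)^\top$, $v:=(\eps,1)^\top$ and $P:=\diag(1,0)$. The data are
\begin{equation}\label{data}
\begin{aligned}
\tau_1&\propto k_1\eps^{-2}uu^*+vv^*,&\qquad \rho_0&=\diag(1-k_3\eps^2,\ k_3\eps^2),\\
\tau_2&\propto k_2\,uu^*+vv^*,&\qquad \rho_T&\propto\diag(1,\eps^4).
\end{aligned}
\end{equation}
The relation
$$\omega\tau_1+(1-\omega)\tau_2\ \propto\ \Sigma_t:=(t/\eps)^2uu^*+vv^*$$
defines a diffeomorphism $\omega\mapsto t$ from $[0,1]$ onto $\I:=[\eps\sqrt{k_2},\sqrt{k_1}]$. From now on we use $t$ as the coordinate, and we write $t(\Lambda)$ and $g(t)$.

Comparing the coefficients of $uu^*$ and $vv^*$ in (\ref{half}) gives
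\begin{equation}\label{tLam}
t(\Lambda)^2=\frac{k_1k_2+(p_1k_1+p_2k_2\eps^2)\,r}{p_1k_2+k_1k_3+r},\qquad r:=\frac{v^*\Lambda v}{u^*\Lambda u}.
\end{equation}
It remains to compute $r$ when $\Lambda=D_{\rho_T}^{-1}(\Sigma_t)$. We have $\det\Sigma_t=t^2$. With $u_\perp:=(1,-2\eps)^\top$ and $v_\perp:=(1,-\eps)^\top$, Lemma \ref{lem:two} shows that $\Lambda\propto\chi^2$ for
$$\chi=\diag(\eps^{-2},\eps^2)+t\eps^{-2}\,u_\perp u_\perp^*+t^{-1}v_\perp v_\perp^* .$$
Since $u_\perp^*u=v_\perp^*v=0$ and $v_\perp^*u=-u_\perp^*v=\eps$, we get
$$
\eps\chi u=\big(2+\eps^2/t,\ \eps^3(1-1/t)\big)^\top,\qquad \eps\chi v=\big(1-t,\ 2\eps t+\eps^3\big)^\top .
$$
Thus $g(t)^2$ is the right-hand side of (\ref{tLam}) evaluated at
\begin{equation}\label{r}
r=\frac{(1-t)^2+\eps^2(2t+\eps^2)^2}{(2+\eps^2/t)^2+\eps^6(1-1/t)^2}.
\end{equation}
On $\I$ we have $\eps^2/t\le\eps/\sqrt{k_2}$. Therefore, as $\eps\to0$, the difference between $g$ and
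\begin{equation}\label{g0}
g_0(t):=\left(k_1\,\frac{4k_2+(1-t)^2}{4k_2+4k_1k_3+(1-t)^2}\right)^{1/2}
\end{equation}
tends to zero uniformly on $\I$. The convergence holds in $C^1$ on every fixed compact subinterval of $(0,\sqrt{k_1}]$.

\subsection{Higher dimensions}\label{sub:dim}

For $n>2$ and small $\eta>0$, replace each of the matrices $X=\tau_1,\tau_2,\rho_T$ in (\ref{data}) by
$$(1-\eta)X\oplus\frac{\eta}{n-2}I_{n-2}.$$
Let $P$ have rank one, and take $\rho_0=p_1P+\frac{p_2}{n-1}(I-P)$ with the same $p_1,p_2$ as before.

If $\Lambda$ denotes $D_{\rho_T}^{-1}(\omega\tau_1+(1-\omega)\tau_2)$ for the qubit data, the same matrix for the new data is $\Lambda\oplus I_{n-2}$. The numbers $\langle\tau_i,\Lambda\rangle$ in (\ref{half}) are then replaced by $(1-\eta)\langle\tau_i,\Lambda\rangle+\eta$. So the new scalar map tends to the old one in $C^1[0,1]$ as $\eta\to0$, and $\omega(I)=p_1$ is unchanged. We keep the coordinate $t$ of the qubit example.

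\subsection{Periodic orbits}

\begin{theo}\label{th:cycle}
For every $n\ge2$ there are a prior and positive definite marginals with the following properties.
\begin{enumerate}
\item Problem \ref{pb} has exactly one solution.
\item There is a hyperplane $\Pi\subset\Hn$, not containing $I$, such that for every $\Lambda_0\in\Pn\setminus\Pi$ the sequence $\{\bar\Lambda_k\}$ approaches a cycle of least period two. For $\Lambda_0\in\Pn\cap\Pi$, the first step lands exactly on the solution.
\item For all priors and marginals close enough to these, the solution is unique and the algorithm started at $I$ does not converge.
\end{enumerate}
\end{theo}
\begin{IEEEproof}
Take $k_1=1$, $k_2=1/512$ and $k_3=7/512$. Then
$$g_0(t)^2=\frac{1+128(1-t)^2}{8+128(1-t)^2}.$$
We have $g_0'<0$ on $[0,1)$, $g_0(3/4)=3/4$ and $g_0'(3/4)=-7/6$. The image of $[0,1]$ is $[\sqrt{1/8},\sqrt{129/136}]$, which lies in the interior of $\J:=[1/3,49/50]$. Moreover, (\ref{tLam}) gives $t(I)^2\to513/520$ as $\eps\to0$. Hence, for small $\eps$:
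\begin{itemize}
\item[(a)] $g$ maps $\I$ into the interior of $\J$, and $g'<0$ on $\J$;
\item[(b)] the fixed point $t_*$ of $g$, which is unique by (a), satisfies $g'(t_*)<-1$;
\item[(c)] $g$ does not take the value $t_*$ outside the interior of $\J$;
\item[(d)] $t(I)\ne t_*$.
\end{itemize}
These conditions are stable under $C^1$-small changes of $g$. By Section \ref{sub:dim}, they can therefore be met in every dimension. Statement 1) follows from (b) and Proposition \ref{prop:fix}.

Let $\Pi$ be the hyperplane that cuts out the level set $t(\Lambda)=t_*$. By (d), it does not contain $I$. If $\Lambda_0\in\Pi$, then $\bar\Lambda_1$ is the fixed point. Otherwise, (a) and (c) show that $t_k:=t(\Lambda_k)$ differs from $t_*$ for all $k$. By (b), such a sequence cannot converge to $t_*$. Since $g\circ g$ is increasing on $\J$, the even and odd subsequences of $\{t_k\}_{k\ge1}$ are monotone, and their limits are exchanged by $g$. If the limits were equal, they would both be $t_*$. So they form a cycle of least period two, with one point on each side of $t_*$. This proves 2).

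For 3), note that $\bar\Theta$ depends continuously on the data in the $C^1$ topology on $\Dn$. Its only fixed point is nondegenerate, since the Jacobian there has eigenvalues $g'(t_*)$ and $0$. By compactness and the inverse function theorem, the fixed point remains unique for nearby data.

By (b), for small $\delta>0$ we have $g(g(t_*+\delta))>t_*+\delta$. Consider the compact set
$$\mathcal U:=\{\Lambda\in\Dn:\ t_*+\delta\le t(\Lambda)\le49/50\},$$
where $t(\cdot)$ refers to the unperturbed data. By (a), $\bar\Theta\circ\bar\Theta$ maps $\mathcal U$ into its interior relative to $\Dn$, and $\bar\Theta(\mathcal U)$ is disjoint from $\mathcal U$. By 2), if $\delta$ is small then the orbit of $I/n$ enters this interior. All three properties persist for nearby data. The orbit then alternates between two disjoint compact sets, and cannot converge.
\end{IEEEproof}

The same family contains more complicated dynamics.

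\begin{theo}\label{th:chaos}
For every $n\ge2$ there are a prior and positive definite marginals for which $\bar\Theta$ has periodic orbits of every least period.
\end{theo}
\begin{IEEEproof}
Take $k_3=1/36$. As $k_1\to\infty$ and $k_2\to0$, the function (\ref{g0}) tends to $3|1-t|$ uniformly on $[0.4,1.6]$. This limit takes the values $0.3$ and $1.8$ at the endpoints of each of the intervals $\J_1:=[0.4,0.9]$ and $\J_2:=[1.1,1.6]$. Choose $k_1$ and $k_2$, then $\eps$, and then $\eta$ if $n>2$, so that both $g(\J_1)$ and $g(\J_2)$ contain $\J_1\cup\J_2$.

By the usual covering argument for continuous interval maps \cite{BC}, for every $m\ge1$ there is $t\in\J_1$ with $g^m(t)=t$ and $g^j(t)\in\J_2$ for $0<j<m$; here $g^j$ is the $j$-th iterate. Since $\J_1$ and $\J_2$ are disjoint, the least period of $t$ is $m$.
\end{IEEEproof}

\section{Conclusions}\label{sec:con}

The two basic properties of classical Schr\"odinger bridges, uniqueness and convergence of the alternating iteration, both fail for the quantum bridges of \cite{GP}, already for a single qubit. The cause is the commutator in (\ref{Om}), which comes from choosing Hermitian square roots as scaling factors. Without it, complete positivity confines the spectrum of the linearized iteration to $[0,1)$, in the way discovered in \cite{FRT}. With it, an eigenvalue can exceed $1$ for every pair of marginals other than the maximally mixed one, and it can also fall below $-1$.

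These results are compatible with the simulations reported in \cite{GP}. Our non-convergent examples have nearly singular marginals, while Theorems \ref{th:local} and \ref{th:global} guarantee convergence for nearly consistent marginals and for strongly mixing priors.

We have not determined the set of marginals for which, whatever the prior, every orbit converges to some solution. Theorem \ref{th:unique} only rules out a common limit. It also remains to find an efficient algorithm that solves Problem \ref{pb} for all data.

\appendix

\begin{lem}\label{lem:distinct}
If two solutions $(\chi_0,\chi_T)$ and $(\chi_0',\chi_T')$ of Problem \ref{pb} have the same bridge, then they differ by a positive factor.
\end{lem}
\begin{IEEEproof}
Put $G=\chi_T'^{-1}\chi_T$ and $L=\chi_0'^{-1}\chi_0$. Equality of the bridges means that $G\,\E^\dagger(Y)\,G^*=\E^\dagger(LYL^*)$ for all $Y$. Iterating,
$$G^k\,\E^\dagger(I)\,G^{*k}=\E^\dagger(L^kL^{*k}),\qquad k\ge1 .$$
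The right-hand sides have bounded condition numbers, because $\E^\dagger(\Dn)$ is a compact subset of $\Pn$. So the powers of $G$ have bounded condition numbers, and all eigenvalues of $G$ have the same modulus. As a product of two positive definite matrices, $G$ is diagonalizable with positive eigenvalues. Hence $G$ is a positive multiple of $I$. The first equation in (\ref{sys}) then gives $L=G$.
\end{IEEEproof}

The last lemma is the known formula for the geometric mean of $2\times2$ matrices; see \cite[Ch.~4]{Bha}.

\begin{lem}\label{lem:two}
If $\rho,\Sigma\in\mathfrak P_2$, then $D_\rho^{-1}(\Sigma)\propto\chi^2$, where
$$\chi=\frac{\rho}{\sqrt{\det\rho}}+\sqrt{\det\Sigma}\ \Sigma^{-1}.$$
\end{lem}
\begin{IEEEproof}
By homogeneity we may assume that $\det\rho=\det\Sigma=1$. The Cayley--Hamilton theorem gives $\Sigma\rho+(\Sigma\rho)^{-1}=\tr(\Sigma\rho)I$. Therefore
$$\chi\Sigma\chi=\rho\Sigma\rho+2\rho+\Sigma^{-1}=\big(2+\tr(\Sigma\rho)\big)\rho .$$
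\end{IEEEproof}

\end{document}
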